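\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem*{Th}{Theorem}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Non-hopfian relatively free groups: an elementary construction]
{An elementary construction of non-hopfian relatively free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Ivanov and Storozhev that
there is a nontrivial variety of groups in which no noncyclic free group is
hopfian. We use new identities, which also allow the variety to be solvable.
\end{abstract}
\maketitle

\section{Introduction}

A group is {\em hopfian} if each of its surjective endomorphisms is injective.
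H.~Neumann \cite[Problem 15]{N67} asked whether all relatively free groups of
finite rank have this property. Her question is the case $R=F_m$ of a problem
of Baumslag \cite{B63}: if $F_m$ is free of finite rank $m$, the quotient
$F_m/R$ is hopfian and $V(R)$ is a verbal subgroup of $R$, must $F_m/V(R)$ be
hopfian? By Mal'cev's theorem, a counterexample cannot be residually finite.
Kleiman found solvable relatively free groups that are not residually finite,
but his examples are hopfian (see \cite{K83} and the comments in \cite{AA}).

Ivanov and Storozhev \cite{IS} answered both questions in the negative. They
exhibited two identities in two variables that define a variety of exponent
$0$ whose free groups of all ranks $m>1$ are non-hopfian. Their proof, the
only one we know of, builds a presentation of these free groups by induction
and analyses it with Ol'shanskii's theory of graded diagrams \cite{O89}.

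Here we obtain such a variety by evaluating a few words in one explicit
solvable group. Write $[a,b]=aba^{-1}b^{-1}$ and define words $c,e,u,v$ in
$x,y$ by
\begin{align}
c&=[x^3y,[y,[y,x]]], & e&=(c\,y\,c\,y^2c\,y^{-3})^4, \label{ce}\\
u&=[e,[e,[x^4,y^{-1}x^4y]]], & v&=y\,[u^{-1},y]. \label{uv}
\end{align}
Put $w_0(x,y)=[[y,x^4],u(x,y)]$ and, with $v=v(x,y)$,
\begin{equation}\label{w}
w_1(x,y)=w_0(x,v),\qquad w_2(x,y)=u(x,v)\,v\,u(x,v)^{-1}y^{-1}.
\end{equation}
Both $w_1$ and $w_2$ vanish in abelian groups, so they define a variety of
exponent $0$.

\begin{Th}
Let $\MM$ be the variety given by the identities $w_1(x,y)\equiv1$ and
$w_2(x,y)\equiv1$, with $w_1,w_2$ as in \eqref{w}. For every $m>1$, the free
group of rank $m$ in $\MM$ is non-hopfian. The same holds for the subvariety
of $\MM$ formed by its solvable groups of derived length at most $5$.
\end{Th}

The words \eqref{w} are not those of \cite{IS}. Ivanov and Storozhev replaced
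the identities in the announcement \cite[Theorem 5]{IO91} of their result in
order to simplify the proof, and we replace them again for the same purpose.
We do not reprove the result for their particular words. A remark at the end
shows that no solvable group could serve for those words, and that the last
assertion of the Theorem is false for their variety.

The roles of the two identities are taken from \cite{IS}: the second makes the
endomorphism $x\mapsto x$, $y\mapsto v$ surjective, and the first puts a given
word in its kernel. The whole difficulty is to show that this word, here
$w_0$, is not an identity of $\MM$. For this it is enough to find one group
$G\in\MM$ in which $w_0$ takes a nontrivial value. Our $G$ has an abelian
normal subgroup with a strictly decreasing chain of subgroups $M_j$,
$j\in\ZZ$. The word $e$ singles out certain pairs $(X,Y)$ for which
conjugation by $Y$ moves the chain by one step. For these pairs, the
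substitution $Y\mapsto v(X,Y)$ acts on the value of $u$ as a one-sided shift
$M_j\to M_{j+1}$. For all other pairs it does nothing.

The group $P$ used below is a variant of the groups with which Bryant
\cite{Br73} and Kleiman \cite{K73} showed that the identities
$(x_1^2\cdots x_n^2)^4\equiv1$ have no finite basis. The idea of testing the
values of one word by means of independent values of another is Kleiman's
\cite{K82}, \cite{K83}. One-sided invertible module maps are a known source of
non-hopfian groups; see \cite{BF}, \cite{Ko} for wreath products. No result of
these papers is needed in the proof.

The group $G$ is defined in Sect.~2. In Sect.~3 we compute the values of the
words $e$ and $u$ in $G$, and in Sect.~4 we deduce the Theorem.

\section{Explicit Construction}

Let $E$ be the additive group of the ring $\FF_2[t,t^{-1}]$, and let
$$
\rho=\rho(t)=(1+t)^3(1+t+t^3)=1+t^3+t^5+t^6 .
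$$
Denote by $\sigma:E\to\FF_2$ the characteristic function of the set
$\{1,\rho\}$, and by $\lambda(f)$ the constant term of $f\in E$. Then
$\lambda(f)\sigma(f)=\sigma(f)$ for all $f$.

\subsection*{The group $P$}
Consider the group
$$
N=\la\, z,\ b_f\ (f\in E)\ \mid\ z^2=b_f^2=[z,b_f]=1,\
[b_f,b_g]=z^{\sigma(f+g)}\,\ra .
$$
The element $z$ is central and $N/\la z\ra$ is an elementary abelian
$2$-group. To see that $z\ne1$, order $E$ linearly and take an $\FF_2$-space
$W$ with basis $\beta_f$, $f\in E$. Define a bilinear form $\omega$ on $W$ by
$\omega(\beta_f,\beta_g)=\sigma(f+g)$ if $f<g$ and
$\omega(\beta_f,\beta_g)=0$ otherwise. The rule
$$
(a,i)(a',i')=(a+a',\ i+i'+\omega(a,a'))
$$
makes $W\times\FF_2$ a group in which the elements $z=(0,1)$ and
$b_f=(\beta_f,0)$ satisfy the relations of $N$.

Let $f\in E$ act on $N$ by $b_g\mapsto b_{g+f}$, $z\mapsto z$. This preserves
the relations, and also the homomorphism $\e:N\to\FF_2$ given by $\e(b_g)=1$,
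$\e(z)=0$. Hence
$$
P=\{(n,f)\in N\rtimes E\ :\ \e(n)=\lambda(f)\}
$$
is a subgroup of $N\rtimes E$. It contains $z$ as a central involution, and
the projection $\pi:P\to E$ is surjective.

\subsection*{The group $Q$}
Let $K$ be the subgroup of the Cartesian power $P^{\ZZ}$ that consists of the
sequences $p=(p_i)$ for which there is $f\in E$ with
$$
\pi(p_i)=t^{-i}f\quad\text{for all } i\in\ZZ .
$$
Setting $\theta(p)=f$ defines an epimorphism $\theta:K\to E$. The shift of
coordinates preserves $K$, so we can form $Q=K\rtimes\la s\ra$, where $s$ has
infinite order and $(sps^{-1})_i=p_{i-1}$. Since
$\theta(sps^{-1})=t\,\theta(p)$, the map $\theta$ extends to an epimorphism
$$
\theta:Q\to E\rtimes\la s\ra,\qquad\text{where } sfs^{-1}=tf .
$$
Let $\deg:Q\to\ZZ$ be the homomorphism with kernel $K$ and $\deg s=1$.

Denote by $z_j\in K$ the sequence with $z$ in place $j$ and the identity
elsewhere. The $z_j$ form a basis of an elementary abelian $2$-subgroup $Z$,
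central in $K$, and
\begin{equation}\label{conj}
qz_jq^{-1}=z_{j+\deg q}\qquad(q\in Q).
\end{equation}

\subsection*{The group $G$}
Make $\FF_3$ a $Z$-module by letting $z_j$ act as $-1$ for $j\le0$ and as $1$
for $j>0$. Take the induced module and the corresponding split extension,
$$
M=\FF_3Q\otimes_{\FF_3Z}\FF_3,\qquad G=M\rtimes Q .
$$
The derived length of $P$, and hence of $K$, is at most $3$. Therefore $G$ is
solvable of derived length at most $5$. We extend $\deg$ to $G$ through
$G/M=Q$.

The elements $q\otimes1$, where $q$ runs over a transversal of $Z$ in $Q$,
form a basis of $M$. By \eqref{conj}, $z_j$ negates $q\otimes1$ if
$\deg q\ge j$ and fixes it otherwise. Let $M_j$ be the span of the basis
elements with $\deg q\ge j$. From now on we write $M$ multiplicatively, as a
subgroup of $G$. Using $\mu^{-2}=\mu$ for $\mu\in M$, we have the following
properties.
\begin{enumerate}
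\item[(M1)] $M_j=\{\mu\in M: z_j\mu z_j^{-1}=\mu^{-1}\}$, and
$M_{j+1}\subsetneq M_j$.
\item[(M2)] The map $\mu\mapsto[z_j,\mu]$ is a homomorphism $M\to M_j$ which
is the identity on $M_j$.
\item[(M3)] If $Y\in G$ and $\deg Y=1$, then $YM_jY^{-1}=M_{j+1}$.
\end{enumerate}
Since $M$ is abelian, the action of an element of $G$ on $M$ by conjugation
depends only on its class modulo $M$.

\section{Three Lemmas}

\begin{lemma}\label{L1}
Let $p\in K$. If $\theta(p)\in\{t^j,t^j\rho\}$ for some $j$, then $p^4=z_j$.
Otherwise $p^4=1$.
\end{lemma}

\begin{proof}
First let $(n,f)\in P$, and let $n'$ be the image of $n$ under the action of
$f$. Then $(n,f)^2=nn'$. The element $n^2\in\la z\ra$ is fixed by $f$, so
$(n')^2=n^2$ and
$$
(n,f)^4=(nn')^2=[n',n]\,n^2(n')^2=[n',n].
$$
Write $n=b_{f_1}\cdots b_{f_r}$ modulo $\la z\ra$. As commutators are central
in $N$, we get
$$
[n',n]=z^{S},\qquad S=\sum_{i,k=1}^{r}\sigma(f+f_i+f_k)\in\FF_2 .
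$$
For $i\ne k$, the terms indexed by $(i,k)$ and $(k,i)$ cancel. Thus
$S=r\sigma(f)=\lambda(f)\sigma(f)=\sigma(f)$, that is,
$(n,f)^4=z^{\sigma(f)}$.

Consequently, the $j$th coordinate of $p^4$ is $z$ if
$\theta(p)\in\{t^j,t^j\rho\}$ and is trivial otherwise. These two-element sets
are pairwise disjoint, and the lemma follows.
\end{proof}

Call a pair $(X,Y)$ of elements of $G$ {\em $j$-special} if
$$
e(X,Y)\equiv X^4\equiv z_j\pmod M\qquad\text{and}\qquad\deg Y=1 .
$$
This property depends only on the classes of $X$ and $Y$ modulo $M$.

\begin{lemma}\label{L2}
$(a)$ There is a $0$-special pair.

$(b)$ If $X,Y\in G$ and $e(X,Y)\notin M$, then $(X,Y)$ is $j$-special for some
$j$.
\end{lemma}

\begin{proof}
We can work in $Q=G/M$. Let $X,Y\in Q$, and write $\theta(X)=fs^k$,
$\theta(Y)=gs^\ell$ with $f,g\in E$. Then $\theta([Y,X])$ is the element
$$
r=(1+t^\ell)f+(1+t^k)g
$$
of $E$. By \eqref{ce}, $e(X,Y)=C^4$, where $C\in K$ is the value at $(X,Y)$ of
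the word $c\cdot ycy^{-1}\cdot y^3cy^{-3}$. Conjugation by $\theta(X)$ and
$\theta(Y)$ multiplies $E$ by $t^k$ and $t^\ell$, respectively, so
\begin{equation}\label{C}
\theta(C)=(1+t^\ell+t^{3\ell})(1+t^{3k+\ell})(1+t^\ell)\,r .
\end{equation}

(a) Take $Y=s$ and $X\in K$ with $f=t^0$. Then $\theta(C)=\rho$, and
Lemma~\ref{L1} gives $C^4=X^4=z_0$.

(b) Suppose that $C^4\ne1$. The Laurent polynomial $r$ vanishes at $t=1$, so
neither $r$ nor $\theta(C)$ is a monomial. By Lemma~\ref{L1}, there is $j$
such that $\theta(C)=t^j\rho$ and $C^4=z_j$. In particular, no factor in
\eqref{C} is zero.

For a nonzero $a\in E$, let $\|a\|$ be the difference between the largest and
the smallest exponent of $t$ in $a$. Since $\|aa'\|=\|a\|+\|a'\|$, formula
\eqref{C} yields
$$
6=4|\ell|+|3k+\ell|+\|r\| .
$$
The integers $|\ell|$, $|3k+\ell|$, $\|r\|$ are positive, so all three equal
$1$. Hence $|3k|\le2$, that is, $k=0$ and $X\in K$. Now $r=(1+t^\ell)f$ shows
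that $\|f\|=0$, say $f=t^i$, and \eqref{C} becomes
$$
t^j\rho(t)=t^i\rho(t^\ell).
$$
But $\rho(t^{-1})=t^{-6}(1+t+t^3+t^6)$ is not a monomial times $\rho(t)$.
Therefore $\ell=1$ and $i=j$. Finally, $X^4=z_j$ by Lemma~\ref{L1}.
\end{proof}

\begin{lemma}\label{L3}
If $(X,Y)$ is $j$-special, then $u(X,Y)\in M_j$ and
$$
u(X,Y\mu)=u(X,Y)\,\mu\qquad\text{for all }\mu\in M_j .
$$
\end{lemma}

\begin{proof}
Put $A=X^4$ and $B=Y^{-1}X^4Y$. Modulo $M$ these are the commuting elements
$z_j$ and $z_{j-1}$, so $[A,B]\in M$. By \eqref{uv} and (M2),
\begin{equation}\label{u}
u(X,Y)=[z_j,[z_j,[A,B]]]=[z_j,[A,B]]\in M_j .
\end{equation}
Let $\mu\in M_j$. Both $A$ and $B$ invert $\mu$, by (M1). Passing to the
$j$-special pair $(X,Y\mu)$ leaves $A$ unchanged and replaces $B$ by
$\mu^{-1}B\mu=\mu^{-2}B=\mu B$. Moreover,
$$
[A,\mu B]=(A\mu A^{-1})\,[A,B]\,\mu^{-1}=[A,B]\,\mu^{-2}=[A,B]\,\mu .
$$
Applying \eqref{u} to the new pair and using (M2), we obtain
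$u(X,Y\mu)=u(X,Y)\mu$.
\end{proof}

\section{Proof of Theorem}

The group $G$ has derived length at most $5$, so both assertions of the
Theorem follow from the next two lemmas.

\begin{lemma}\label{L4}
The group $G$ belongs to $\MM$, and $w_0(x,y)\equiv1$ is not an identity
of~$G$.
\end{lemma}

\begin{proof}
Let $X,Y\in G$, and put $U=u(X,Y)$, $V=v(X,Y)$.

If $e(X,Y)\in M$, then $U=1$ by \eqref{uv}, because $M$ is abelian and normal.
Thus $V=Y$ and $u(X,V)=1$, whence $w_1(X,Y)=w_2(X,Y)=1$.

Otherwise $(X,Y)$ is $j$-special for some $j$, by Lemma~\ref{L2}(b). Then
$U\in M_j$ by Lemma~\ref{L3}, and $U'=YUY^{-1}$ lies in $M_{j+1}$ by (M3). The
definition of $v$ can be written in two ways:
$$
V=Y\cdot U^{-1}U'=(U')^{-1}YU' .
$$
Since $U^{-1}U'\in M_j$, the first expression and Lemma~\ref{L3} give
$$
u(X,V)=U\cdot U^{-1}U'=U' .
$$
The second expression now says that $w_2(X,Y)=U'V(U')^{-1}Y^{-1}=1$. Next,
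$[V,X^4]\equiv z_{j+1}z_j \pmod M$ by \eqref{conj}. Both $z_{j+1}$ and $z_j$
invert $U'\in M_{j+1}$, so $w_1(X,Y)=[[V,X^4],U']=1$. This proves that
$G\in\MM$.

Now take a $0$-special pair $(X,Y)$, which exists by Lemma~\ref{L2}(a), and an
element $\mu\in M_0\setminus M_1$. Put $Y_1=Y\,u(X,Y)^{-1}\mu$. Then
$u(X,Y_1)=\mu$ by Lemma~\ref{L3}, and so $w_0(X,Y_1)=[z_1z_0,\mu]$. This
element is nontrivial, since by (M1) $z_0$ inverts $\mu$ and $z_1$ does not.
\end{proof}

\begin{lemma}\label{L5}
Let $\VV$ be a variety with $G\in\VV\subseteq\MM$. Then every free group of
$\VV$ of rank $m>1$ is non-hopfian.
\end{lemma}

\begin{proof}
Let $a_1,a_2$ be two of the free generators of such a group. Let $\psi$ be the
endomorphism that sends $a_2$ to $v(a_1,a_2)$ and fixes the other free
generators. The relations $w_2(a_1,a_2)=1$ and $w_1(a_1,a_2)=1$ read
$$
a_2=\psi\bigl(u(a_1,a_2)\,a_2\,u(a_1,a_2)^{-1}\bigr),\qquad
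\psi\bigl(w_0(a_1,a_2)\bigr)=1 .
$$
The first shows that $\psi$ is surjective. Since $G\in\VV$, Lemma~\ref{L4}
implies that $w_0(a_1,a_2)\ne1$, so the second shows that $\psi$ is not
injective.
\end{proof}

We end with a remark, not used above, on why the identities had to be changed.
The first identity of \cite{IS} has the form
$$
x^{\pm1}v_1^{n_1}x^{\pm1}v_1^{n_2}\cdots x^{\pm1}v_1^{n_h}\equiv1 ,
$$
where the word $v_1$ equals $y$ modulo the commutator subgroup, the first
$h/2$ exponents $n_i$ are positive, the others are negative, and the sum of
all the $n_i$ is $0$. Let $p$ be a prime. In the wreath product
$\FF_p[t,t^{-1}]\rtimes\la s\ra$, the value of the left side at $x=t^0$, $y=s$
is $\sum_{i=0}^{h-1}\pm t^{n_1+\dots+n_i}$. This is nonzero, because the
largest exponent occurs only for $i=h/2$. By a theorem of Groves \cite{G71},
if a solvable variety contains none of these wreath products, then its
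finitely generated groups are nilpotent-by-finite. Hence all finitely
generated solvable groups in the variety of \cite{IS} are hopfian, whereas
$\MM$ contains non-hopfian solvable relatively free groups of every rank
$m>1$.

\end{document}
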